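# Iterative Sets without Subset Collection in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that subset collection cannot be proved for the iterative sets of homotopy type theory, even if one assumes propositional resizing, strong collection and dependent choice. We also show that resizing does not make the type of propositions, or the Dedekind reals, equivalent to a type in the first universe. All the models come from one construction in a higher topos of sheaves: a univalent universe of families whose fibres are constant.

**Contents**

1. Introduction
2. Principles about a universe
3. Sheaves with constant maps
4. The universe of pointwise constant types
5. V models strong collection, but not power set
6. Subset collection
7. The Dedekind reals
8. Higher universes

## 1 Introduction

Aczel (1978) interpreted the set theory CZF in type theory, with a defined equivalence relation in the role of equality. In homotopy type theory the identity type can take over this role. From a univalent universe $U$ one obtains a type $V$ of sets, either as a higher inductive type (Univalent Foundations Program 2013, §10.5) or as the iterative sets of Gylterud (2018), who proved the two equivalent. Gylterud verified the set existence axioms of Myhill's set theory for $V$. He obtained strong collection and subset collection, with truncated quantifiers, only from further principles about $U$.

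This text is about subset collection, the axiom which makes the Dedekind reals a set in CZF. It follows from power set and separation, and also from enough choice. One might therefore hope to secure it for $V$ by propositional resizing, by dependent choice, or by first securing strong collection. We prove that these assumptions do not suffice, even together.

**Theorem 1:1.** There are three models of homotopy type theory with the following properties, where $U$ is the first universe. In each of them:

- every proposition is equivalent to a type in $U$;
- $U$ satisfies the collection principle, and $V$ satisfies full separation and strong collection;
- formulas of finite type arithmetic have their classical meaning;
- the type of propositions is not $U$-small, and the power set axiom is false in $V$.

The models differ as follows.

1. In the first, $V$ satisfies subset collection, and hence all of CZF.
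2. In the second, dependent choice holds and subset collection is false in $V$. For any given finite type $\sigma$, this model can be chosen to satisfy choice over $\sigma$ as well.
3. In the third, no function from the Dedekind reals to a $U$-small type separates two reals. In particular the Dedekind reals are not $U$-small, and they do not form a set in $V$.

The closest earlier result is due to Swan (2019). He showed that versions of fullness, the usual reformulation of subset collection, are false in cubical sets when Brouwer's continuity principle holds in the metatheory. Thus the bare unprovability of subset collection is not new. In Swan's model, however, collection and countable choice fail too. We know of no earlier result which allows resizing, collection or choice. In the other direction, Eleftheriadis (2021) showed that the collection axioms for $V$ are consistent with homotopy type theory.

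In first-order set theory, Lubarsky (2005) separated exponentiation from subset collection. Lubarsky and Rathjen (2008) showed that exponentiation does not make the Dedekind reals a set. Our construction takes from them the idea that a varying set should *settle down* to a constant one when a point is substituted; see also Lubarsky (2012). Related notions of discrete type occur in the parametric model of Atkey, Ghani and Johann (2014) and in real cohesion (Shulman 2018). Here we turn settling into a univalent universe which contains every proposition and satisfies collection, and we find an instance which also satisfies dependent choice.

### 1.1 Small propositions – two ways

The statement that propositions are small has two readings.

**Reading A**

> Each proposition is equivalent to a type in $U$.

**Reading B**

> The type of all propositions in $U$ is equivalent to a type in $U$.

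Reading A is propositional resizing, and it gives $V$ full separation. Reading B gives $V$ power sets. The two are often treated as one assumption, since resizing implies Reading B for every universe *except the first*. Escardó (2019) points out this exception. Theorem 1:1 shows that it is real, and that resizing does not even supply the much weaker axiom of subset collection.

**Example.** Think of types as varying over the real line, and call a family small when its fibre at each point is a constant type. A proposition has empty or singleton fibres, so it is small. In particular both halves of a varying Dedekind cut are small. But the type of *all* cuts contains a non-constant path, so it is not small.

### 1.2 Outline

Section 2 relates axioms of set theory to principles about $U$. Sections 3 and 4 construct a model from any space with a suitable basis, and Section 5 proves what all these models have in common. Sections 6 and 7 treat three particular spaces and complete the proof of Theorem 1:1. In Section 8 we move the construction to an arbitrary universe level.

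### 1.3 Notation

- *Homotopy type theory* means Martin-Löf type theory with $\Sigma$, $\Pi$, identity types, finite sums, $\mathbb N$, W-types, function extensionality, pushouts, truncations and set quotients, together with a sequence of univalent universes à la Tarski.
- Each universe is closed under the type formers, and belongs to and is included in the next. The inclusions, and closure under W-types and higher inductive types, are understood up to equivalence. We suppress decoding.
- A type is *small* if it is equivalent to a type in $U$. We write $\mathrm{Prop}$ for the type of propositions in $U$.
- The symbols $\exists$ and $\vee$ are truncated. Formulas of set theory are interpreted in $V$ with these, and with the identity type as equality.
- The *finite types* are generated from $\mathbb N$ by function types.
- The metatheory is ZFC with a proper class of inaccessible cardinals.

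## 2 Principles about a universe

In this section we reason inside type theory. We begin with the facts about iterative sets that we need.

**Theorem 2:1** (Gylterud 2018, Sections 4–6). The type $V$ is a mere set. Its elements have the form $\sup A\,f$, with $A:U$ and $f:A\hookrightarrow V$ an embedding. Membership $z\in\sup A\,f$ is the proposition $\sum_{i:A}f\,i=z$. Furthermore:

1. For $A:U$ and any $f:A\to V$ there is a set $\operatorname{image}f$ with $z\in\operatorname{image}f\leftrightarrow\exists i\,(f\,i=z)$.
2. $V$ satisfies extensionality, pairing, union, infinity, replacement, exponentiation, $\in$-induction, and separation for predicates $V\to\mathrm{Prop}$.
3. The set $\omega$ is indexed by $\mathbb N$. The exponential of sets indexed by $A$ and $B$ is indexed by $A\to B$.

**Definition 2:2.**

- The *collection principle* says: if $A:U$ and $E$ is a family over $A$, in any universe, with $\prod_a\|E\,a\|$, then there merely exist $R:U$, a surjection $p:R\to A$ and an element of $\prod_{r}E\,(p\,r)$.
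- *Choice over* $A$ says that $\prod_a\|E\,a\|$ implies $\|\prod_aE\,a\|$, for all families $E$ over $A$.
- *Presentation* says that every $A:U$ merely admits a surjection from some $R:U$ over which choice holds.
- *Dependent choice* says: for any type $A$, relation $Q$ with $\forall x\,\exists y\,Q\,x\,y$, and $a:A$, there merely exists $f:\mathbb N\to A$ with $f\,0=a$ and $\forall n\,Q\,(f\,n)\,(f(n+1))$.

This form of the collection principle is that of Joyal and Moerdijk (1995). It implies Gylterud's form, by taking the image of $R$ in the locally small set of witnesses.

**Proposition 2:3.** For $V$, resizing implies full separation, the collection principle implies strong collection, and dependent choice implies relativised dependent choice.

*Proof:* With resizing every formula defines a predicate $V\to\mathrm{Prop}$, so Theorem 2:1 gives full separation.

Let $a=\sup A\,f$ and assume $\forall x\in a\,\exists y\,\varphi(x,y)$. Apply the collection principle to $E\,i:=\sum_y\varphi(f\,i,y)$. We get a surjection $p:R\to A$ and $g:R\to V$ with $\varphi(f(p\,r),g\,r)$ for all $r$. Then $\operatorname{image}g$ satisfies both clauses of strong collection.

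For the last claim, apply dependent choice to the type $\sum_{x:V}\varphi(x)$, where $\varphi$ is the class in question. The graph of the resulting sequence is a set by Theorem 2:1(1). ∎

Recall that subset collection is the schema

$$\forall a\,\forall b\,\exists c\,\forall u\,\Big(\forall x{\in}a\,\exists y{\in}b\ \psi\ \to\ \exists d{\in}c\,\big(\forall x{\in}a\,\exists y{\in}d\ \psi\ \wedge\ \forall y{\in}d\,\exists x{\in}a\ \psi\big)\Big),$$

where $\psi=\psi(x,y,u)$. The next two propositions adapt standard arguments (Aczel and Rathjen 2001).

**Proposition 2:4.** Presentation implies subset collection for $V$.

*Proof:* Let $a=\sup A\,f$ and $b=\sup B\,g$. Take a surjection $p:R\to A$, where choice holds over $R$. Let $c$ be the image of the function which sends $h:R\to B$ to $\operatorname{image}(g\circ h)$. If $u$ satisfies the premise, choice gives $h$ with $\psi(f(p\,r),g(h\,r),u)$ for all $r$. Then $d=\operatorname{image}(g\circ h)$ is as required. ∎

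**Definition 2:5.** A relation $G:I\to2\to\mathrm{Prop}$ is *total* if $\forall i\,\exists j\,G\,i\,j$. The proposition $\mathrm{Full}(I)$ says that there merely exist $C:U$ and a family of relations $(F_z)_{z:C}$ such that, for every total $G$, some $F_z$ is total and contained in $G$.

**Proposition 2:6.** Let $I=(\sigma\to2)$, with $\sigma$ a finite type. Subset collection for $V$ implies $\mathrm{Full}(I)$.

*Proof:* By Theorem 2:1(3) there is a set $a=\sup I\,e$. Regard the elements of $2$ as the sets $0$ and $1$. Put $b=a\times2$ and

$$\psi(x,y,u):=\ y\in u\ \wedge\ \exists j\,(y=\langle x,j\rangle).$$

Let $c=\sup C\,g$ be given by subset collection, and define $F_z\,i\,j:=\langle e\,i,j\rangle\in g\,z$.

For a total $G$, separation gives the set $u=\{\langle e\,i,j\rangle\mid G\,i\,j\}$, which satisfies the premise. We obtain some $d=g\,z$ satisfying both clauses. The second says that $d\subseteq u$, so $F_z\subseteq G$. The first then says that $F_z$ is total. ∎

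## 3 Sheaves with constant maps

We now turn to semantics. The models are ∞-toposes of sheaves on a category which has, besides inclusions of open sets, all constant maps. For the theory of ∞-toposes we refer to Lurie (2009, Chapter 6).

### 3.1 The site

**Definition 3:1.** A basis $\mathcal B$ of a topological space $X$ is *good* if $X\in\mathcal B$ and the following hold.

1. Every member of $\mathcal B$ has at least two points.
2. The intersection of two members is empty or a member.
3. Every cover of a member by members has a contractible nerve.

Here the nerve of $(W_k)$ is the simplicial set of tuples $(k_0,\dots,k_n)$ with $W_{k_0}\cap\dots\cap W_{k_n}\neq\emptyset$.

**Example 3:2.** We will use three good bases.

(a) Let $X$ be the indiscrete space with two points, and $\mathcal B=\{X\}$.

(b) Let $S$ be an infinite set and $I=2^S$. Give $\Lambda=\{0,1,*\}$ the topology whose non-empty open sets are those containing $*$. A *box* is a product $\prod_{i\in I}O_i$ of non-empty open subsets of $\Lambda$, where $O_i=\Lambda$ for all but at most $|S|$ indices. Let $X=\Lambda^I$, with the boxes as basis.

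An intersection of at most $|S|$ boxes is a box. Since $|I|>|S|$, every box leaves some coordinate unconstrained. All boxes contain the point with every coordinate $*$, so each nerve contains all tuples and is contractible.

(c) Let $X=\mathbb R$, with the non-empty open intervals as basis. The third condition is an instance of the nerve theorem.

**Definition 3:3.** Fix a good basis. The objects of the category $\mathcal C$ are the members of $\mathcal B$ and a one-point space $\bullet$. The morphisms are the inclusions between members and all constant maps.

A sieve on $W\in\mathcal B$ *covers* if it contains the inclusions of some cover of $W$ by members. Only the maximal sieve covers $\bullet$. Let $\mathcal E$ be the ∞-topos of sheaves of spaces on $\mathcal C$.

This is a Grothendieck topology. The pullback of a covering sieve along an inclusion covers by condition 2, and its pullback along a constant map is maximal. Transitivity holds because it holds for open covers. Note that $\bullet$ is terminal, and that every object has a point.

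**Lemma 3:4.** Representable presheaves and constant presheaves are sheaves.

*Proof:* A covering sieve $R$ on $W$ is generated by the inclusions $W_k\subseteq W$ which it contains, since every constant map factors through one of them.

Consider a compatible family of morphisms $W_k\to Z$. Non-empty overlaps have at least two points, and the nerve is connected. Hence the morphisms are all inclusions, or all constant with the same value. In either case they glue uniquely. So representables are sheaves.

As a presheaf of spaces, $R$ is the colimit of the Čech nerve of $\coprod_kW_k\to W$. In degree $n$ this is the coproduct of the non-empty intersections $W_{k_0}\cap\dots\cap W_{k_n}$, each of which is representable. Maps from $R$ to the constant presheaf on a space $T$ are therefore maps from the nerve of the cover to $T$. By condition 3 these form a space equivalent to $T$. ∎

We identify objects of $\mathcal C$ with the sheaves they represent, and write $\Delta T$ for the constant presheaf on $T$. An object is *constant* if it is equivalent to some $\Delta T$. A *global point* of $Y$ is a map $1\to Y$, that is, an element of $Y(\bullet)$.

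**Lemma 3:5.**

1. The functor $\Delta$ is fully faithful and preserves limits and colimits.
2. An object without global points is initial.
3. The only subobjects of $1$ are $0$ and $1$.

*Proof:* By Lemma 3:4, $\Delta$ is the constant sheaf functor, so it is left adjoint to evaluation at $\bullet$. The unit is an equivalence, so $\Delta$ is fully faithful. It preserves limits because these are computed objectwise.

A section of $Y$ over any $Z$ restricts along a point of $Z$ to a global point. Thus an object without global points is the empty presheaf, which proves 2. A subobject of $1$ with a global point is $1$, which gives 3. ∎

**Lemma 3:6.** For an open set $O\subseteq W$, with $W\in\mathcal B$, let $[O]$ consist of the morphisms into $W$ whose image lies in $O$. Then $[O]$ is a subsheaf of $W$, and $[-]$ preserves finite intersections and arbitrary unions.

*Proof:* Membership in $[O]$ is a condition on points, so it is local, and intersections are preserved. Suppose a morphism has its image in $\bigcup_kO_k$. If it is constant, it lies in some $[O_k]$. If it is an inclusion, it does so on each member of a cover. ∎

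### 3.2 The interpretation of type theory

**Theorem 3:7** (Shulman 2019, Section 11). Every Grothendieck ∞-topos has a presentation which interprets Martin-Löf type theory with $\Sigma$, $\Pi$, identity types, finite sums, $\mathbb N$, W-types, function extensionality, pushouts and truncations. For each sufficiently large inaccessible $\kappa$ there is a univalent universe which classifies the relatively $\kappa$-presentable maps. It is strictly closed under $\Sigma$, $\Pi$, identity types and sums.

We apply this to $\mathcal E$, with sufficiently large inaccessibles $\kappa_0<\kappa_1<\cdots$ above the size of $\mathcal C$. The universes are called $\mathcal U_0,\mathcal U_1,\dots$, and the maps classified by $\mathcal U_n$ are called *$\kappa_n$-small*.

A map to a representable is $\kappa_n$-small exactly when all its spaces of sections are $\kappa_n$-small. The $\kappa_n$-small maps include the monomorphisms and are closed under the type formers, so each universe is closed under all of these up to equivalence. Set quotients are $0$-truncations of coequalisers.

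**Remark 3:8.** We use the following standard rules of sheaf semantics.

- A family of propositions over $Y$ holds if it holds along each section $Z\to Y$ with $Z\in\mathcal C$.
- For a type $E$ over $Z$, the proposition $\|E\|$ holds if and only if $E$ has sections over all members of some cover of $Z$.

In particular, a true closed existential statement has a global witness. By Lemma 3:5, a closed statement which is not true has a true negation.

## 4 The universe of pointwise constant types

**Definition 4:1.** A map $A\to Y$ in $\mathcal E$ is *pointwise constant* if its fibre over every global point of $Y$ is a constant object.

Let $U(Z)$ be the union of those components of $\mathcal U_0(Z)$ which classify pointwise constant maps to $Z$.

**Lemma 4:2.** $U$ is a subsheaf of $\mathcal U_0$. A map $Y\to\mathcal U_0$ factors through $U$ if and only if the family it classifies is pointwise constant.

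*Proof:* Morphisms send points to points, so $U$ is a subpresheaf. Every point of $Z$ lies in some member of any given cover, so the defining condition is local. For the second claim, the points of sections of $Y$ are exactly the global points of $Y$. ∎

The subobject $U\hookrightarrow\mathcal U_0$ is given by a propositional family over $\mathcal U_0$. In the type theory we take $U$ to be the $\Sigma$-type of this family, with the decoding inherited from $\mathcal U_0$. Being a subtype of a univalent universe, it is univalent.

**Lemma 4:3.** Let $A=\Delta T$ be constant, and let $B\to A$ be pointwise constant. Then $B\to A$ is the image under $\Delta$ of a map of spaces, and $\sum_AB$, $\prod_AB$ and $W_AB$ are constant.

The types $0$, $1$ and $\mathbb N$ are constant. So are sums, pushouts, truncations, set quotients and identity types formed from constant objects and maps between them.

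In every case, the result is $\Delta$ applied to the same construction on spaces.

*Proof:* The object $A$ is the colimit of the diagram on $T$ with value $1$. By descent, objects over $A$ correspond to $T$-indexed diagrams in $\mathcal E$. The diagram corresponding to $B$ consists of its fibres, which are constant. Since $\Delta$ is fully faithful, it is the image of a diagram of spaces. Its colimit is $\sum_AB$ and its limit is $\prod_AB$, and $\Delta$ preserves both.

It follows that $\Delta$ commutes with the polynomial functor of $B\to A$. In spaces, the transfinite initial chain of this functor converges, since the functor is accessible. As $\Delta$ preserves colimits, the initial chain in $\mathcal E$ is the image of that chain and converges too. Its value is then the initial algebra $W_AB$.

The types $0$ and $\mathbb N$, sums and pushouts are colimits, while $1$ and identity types are limits. Truncations are preserved by any left exact left adjoint (Lurie 2009, 5.5.6.28). Set quotients are built from these operations. ∎

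**Proposition 4:4.** The sequence $U,\mathcal U_1,\mathcal U_2,\dots$ makes $\mathcal E$ a model of homotopy type theory.

*Proof:* The type $U$ has a code in $\mathcal U_1$, and its types lie in $\mathcal U_1$. It remains to check closure under the type formers.

Consider $\Pi$-types. In the context $Y=\sum_{A:U}(A\to U)$ we have the family $\prod_AB$, classified by $\mathcal U_0$. Type formers commute with pullback. So its fibre at a global point of $Y$ is the product of a pointwise constant family over a constant object. This is constant by Lemma 4:3. By Lemma 4:2 the classifying map factors through $U$, which supplies the second component of the required code.

The same argument applies to each of the other type formers, in the context of its arguments. Where $\mathcal U_0$ is strictly closed, so is $U$. ∎

**Proposition 4:5.** Every proposition, in any context and any universe, is equivalent to a type in $U$.

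*Proof:* A proposition is interpreted by a monomorphism, which is $\kappa_0$-small. Its fibres at global points are subobjects of $1$. These are constant by Lemma 3:5. ∎

Thus resizing holds, and $\mathrm{Prop}$ is the subobject classifier of $\mathcal E$.

**Proposition 4:6.** Each finite type is interpreted by $\Delta$ of its set-theoretic interpretation. Each formula of finite type arithmetic defines $\Delta$ of its classical extension, and so satisfies excluded middle.

*Proof:* By induction on types and formulas, using Lemma 4:3. ∎

## 5 V models strong collection, but not power set

In this section the good basis is still arbitrary. The following construction is the reason for admitting so few morphisms in $\mathcal C$.

**Lemma 5:1.** Let $Z\in\mathcal C$. Let $A\to Z$ be $\kappa_0$-small and pointwise constant, and let $E\to A$ be an effective epimorphism. There is a map $R\to E$ such that $R\to A$ is an effective epimorphism, and $R\to Z$ is $\kappa_0$-small and pointwise constant. Moreover, $R$ is a coproduct of representable subobjects of $Z$.

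*Proof:* Call a morphism $v:Z'\to Z$ *special* if it is an inclusion or if $Z'=\bullet$. Special morphisms are monomorphisms.

Consider all pairs $(v,\alpha)$ where $v:Z'\to Z$ is special and $\alpha$ is a homotopy class of sections of $A$ over $v$ which lifts to $E$. Choose a lift $Z'\to E$ for each pair. Let $R$ be the coproduct of the corresponding objects $Z'$, mapping to $E$ by these lifts.

There are fewer than $\kappa_0$ pairs, so $R\to Z$ is $\kappa_0$-small. Its fibre at a point is a coproduct of subobjects of $1$, and is therefore constant.

It remains to show that every section $\alpha$ of $A$, over any morphism $v:Z'\to Z$, lifts locally to $R$.

- Suppose $v$ is special. Then $\alpha$ lifts to $E$ on the members of some cover of $Z'$. The restrictions of $v$ to these members are special, so the restrictions of $\alpha$ occur among our pairs.
- Otherwise $v$ factors as $Z'\to\bullet\to Z$, through a point $x$. The fibre $A_x$ is constant, so $\alpha$ is the restriction of a section over $x$. That section lifts to $E$, since $\bullet$ has no proper covers. Hence it occurs among our pairs. ∎

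**Proposition 5:2.** The collection principle holds for $U$. Hence $V$ satisfies full separation and strong collection, in addition to the axioms of Theorem 2:1.

*Proof:* By Remark 3:8 it suffices to verify the principle over a representable $Z$. There its hypothesis provides the data of Lemma 5:1, and the lemma provides the witnesses. The rest follows from Propositions 2:3 and 4:5. ∎

The negative results rest on the fact that a global element of $U$ is a constant object.

**Lemma 5:3.** Let $y_0,y_1$ be global points of $Y$ which are the restrictions of a single section $y\in Y(W)$ along two points of $W\in\mathcal B$. Every map $f:Y\to\Delta T$ identifies $y_0$ and $y_1$.

*Proof:* The section $f(y)$ is an element of $(\Delta T)(W)=T$. Restriction along either point is the identity of $T$. ∎

**Proposition 5:4.** The model satisfies

$$\prod_{C:U}\ \prod_{f:\mathrm{Prop}\to C}\neg\neg(f\,\bot=f\,\top).$$

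Consequently $\mathrm{Prop}$ is not small, and the power set axiom is false in $V$.

*Proof:* Take distinct points $x_0,x_1$ of $X$. The subobject $x_1:\bullet\to X$ is a section of $\mathrm{Prop}$ over $X$. It restricts to $\bot$ at $x_0$ and to $\top$ at $x_1$.

Consider the type of pairs $(C,f)$ with $\neg(f\,\bot=f\,\top)$. At a global point of this type $C$ would be constant, contradicting Lemma 5:3. So the type is empty, by Lemma 3:5. This proves the formula, and shows that $\mathrm{Prop}$ embeds in no small type.

If $\sup C\,g$ were a power set of $\{\emptyset\}$, then sending $p$ to the index of $\{\emptyset\mid p\}$ would embed $\mathrm{Prop}$ in $C$. ∎

**Remark 5:5.** Suppose a small poset has joins of small directed families, and $x\le y$. Following de Jong and Escardó (2023), send $p$ to the join of the family, indexed by $1+p$, with values $x$ and $y$. Proposition 5:4 gives $\neg\neg(x=y)$. Thus resizing does not produce a non-trivial directed complete poset inside the first universe.

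## 6 Subset collection

Whether subset collection holds depends on the space.

### 6.1 A model where it holds

**Proposition 6:1.** In the model of Example 3:2(a), presentation holds. Hence $V$ satisfies all of CZF.

*Proof:* Here only maximal sieves cover. So every effective epimorphism onto a coproduct of representables has a section.

Given a small type $A$ over $Z$, apply Lemma 5:1 with $E=A$. We must show that choice holds over the resulting $R$ after any base change $v:Z'\to Z$.

Each summand of $R$ is either $Z$ itself or a point $x:\bullet\to X$. The pullback of $Z$ is $Z'$. The pullback of $x$ is $\bullet$ if $v$ is the identity. If $v$ is constant, it is $Z'$ or empty, according to whether the value of $v$ is $x$. Thus the pullback of $R$ is again a coproduct of representables, and choice holds over it.

Now apply Propositions 2:4 and 5:2. ∎

### 6.2 A model where it fails

Fix a finite type $\sigma$, and let $S$ be its set-theoretic interpretation. We use the model of Example 3:2(b). By Lemma 4:3, the types $\sigma$ and $\sigma\to2$ are interpreted by $\Delta S$ and $\Delta I$.

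**Proposition 6:2.** Choice over $\sigma$ and dependent choice hold in this model.

*Proof:* Over $\bullet$ there are no proper covers, and both principles follow from choice in the metatheory. So we work over a box $W$. For each $x\in W$ we find a box around $x$ which carries a witness. These boxes then cover $W$.

For choice over $\sigma$, we have types $E_s$ over $W$, for $s\in S$, such that each $\|E_s\|$ holds. For every $s$, pick a box $W_s\subseteq W$ containing $x$, and a section of $E_s$ over it. The intersection of the $W_s$ is a box containing $x$. Over it these sections form an element of $\prod_sE_s$.

For dependent choice, start from $W_0=W$ and the given section $a_0\in A(W_0)$. Suppose $a_n\in A(W_n)$ has been chosen, with $x\in W_n$. Since $\exists y\,Q\,a_n\,y$ holds over $W_n$, there are a box $W_{n+1}\subseteq W_n$ containing $x$ and a section $a_{n+1}\in A(W_{n+1})$ such that $Q\,a_n\,a_{n+1}$ holds over $W_{n+1}$.

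The intersection of the $W_n$ is a box containing $x$. Since $\mathbb N$ is a coproduct of copies of $1$, the restrictions of the $a_n$ to this box form the required sequence. ∎

**Theorem 6:3.** In this model $\mathrm{Full}(\sigma\to2)$ is false. Hence subset collection is false in $V$.

*Proof:* For $i\in I$ and $j\in\{0,1\}$, put

$$O_{i,j}=\{x\in X\mid x_i\in\{j,*\}\}.$$

The subobjects $[O_{i,j}]$ define a relation $G:\Delta I\to2\to\mathrm{Prop}$ over $X$. It is total by Lemma 3:6, since $O_{i,0}\cup O_{i,1}=X$ for each $i$.

Suppose that $\mathrm{Full}(\sigma\to2)$ holds. By Remark 3:8 it has a global witness $(C,F)$. Then $C$ is a constant object.

Apply the property of this witness to $G$. We obtain a box $W$ and a section $z\in C(W)$ such that, over $W$, the relation $F_z$ is total and contained in $G$.

Because $C$ is constant, $z$ is the restriction of a global point. So $F_z$ is the restriction of a global relation. By Lemma 3:5(3), that relation is $\Delta\rho$ for a subset $\rho\subseteq I\times\{0,1\}$. Restricting along any point of $W$ shows that $\rho$ is total.

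Choose a coordinate $i$ which $W$ leaves unconstrained, and $j$ with $(i,j)\in\rho$. Since $F_z\subseteq G$ over $W$, we have $W\subseteq O_{i,j}$. But $W$ contains a point whose $i$-th coordinate is $1-j$. This is a contradiction.

So the negation of $\mathrm{Full}(\sigma\to2)$ holds, and Proposition 2:6 gives the second claim. ∎

**Remark 6:4.** Choice over $\sigma$ implies $\mathrm{Full}(\sigma)$, by taking the graphs of the functions $\sigma\to2$. Thus fullness at a finite type does not imply fullness at its exponential.

The theorem also has a consequence which does not mention type theory.

**Corollary 6:5.** Replace subset collection by exponentiation in CZF, and add full separation and relativised dependent choice. The resulting theory is consistent with the negation of an instance of subset collection.

*Proof:* The interpretation in $V$ is sound for intuitionistic logic. Combine Propositions 2:3, 5:2 and 6:2 with Theorem 6:3. ∎

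## 7 The Dedekind reals

Countable choice makes the Dedekind reals small, so for them we need a different space. We use the model of Example 3:2(c).

**Definition 7:1.** The type $\mathbb R_D$ consists of the pairs of predicates $L,H:\mathbb Q\to\mathrm{Prop}$ which are inhabited, rounded, disjoint and located (Univalent Foundations Program 2013, Definition 11.2.1).

By resizing, the choice of universe for the predicates makes no difference.

**Lemma 7:2.** The global points of $\mathbb R_D$ are the real numbers. Each continuous function $g:\mathbb R\to\mathbb R$ defines a section $\hat g\in\mathbb R_D(X)$, whose restriction along a point $t$ is $g(t)$.

*Proof:* The type $\mathbb Q$, with its order, is constant. By Lemma 3:5, a global predicate on it is a set of rationals. By Lemma 4:3, the conditions on a cut then have their classical meaning. This proves the first claim.

For the second, put

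$$L\,q=[\{t\mid q<g(t)\}],\qquad H\,q=[\{t\mid g(t)<q\}].$$

The conditions on a cut amount to equations between unions and finite intersections of these open sets. For instance, locatedness says that $\{t\mid q<g(t)\}$ and $\{t\mid g(t)<q'\}$ cover $\mathbb R$ when $q<q'$. The equations hold because each $g(t)$ is a real number, and Lemma 3:6 transfers them to the model. Restricting along $t$ gives the cut of $g(t)$. ∎

**Theorem 7:3.** The model satisfies

$$\prod_{C:U}\ \prod_{f:\mathbb R_D\to C}\ \prod_{r,s:\mathbb R_D}\neg\neg(f\,r=f\,s).$$

Consequently $\mathbb R_D$ embeds in no small type, and no set in $V$ contains all Dedekind cuts.

*Proof:* Suppose the type of tuples $(C,f,r,s)$ with $\neg(f\,r=f\,s)$ had a global point. Then $C$ would be constant, and $r,s$ would be real numbers. For $g(t)=r+t(s-r)$, the section $\hat g$ restricts to $r$ at $0$ and to $s$ at $1$. Lemma 5:3 gives $f\,r=f\,s$, a contradiction. So the type is empty, which proves the formula.

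Since $0\neq1$ in $\mathbb R_D$, there is no embedding into a small type.

By separation, each element of $\mathbb R_D$ determines a Dedekind cut in $V$, and it does so injectively. If $\sup C\,g$ contained all these cuts, then taking indices would embed $\mathbb R_D$ in $C$. ∎

*Proof of Theorem 1:1:* Take the three bases of Example 3:2. The common properties are Propositions 4:4, 4:5, 4:6, 5:2 and 5:4. The first model is treated in Proposition 6:1, the second in Proposition 6:2 and Theorem 6:3, and the third in Theorem 7:3. ∎

## 8 Higher universes

Write $U_n$ for the $n$-th universe of the type theory, and $V_n$ for its iterative sets. Under full resizing, our negative results cannot extend beyond $n=0$.

**Proposition 8:1.** If every proposition is equivalent to one in $U_0$, then $V_n$ satisfies power set and subset collection for all $n\ge1$.

*Proof:* The type $\mathrm{Prop}_0$ of propositions in $U_0$ belongs to $U_n$. For $b=\sup B\,g$, every subset of $b$ is obtained by separation from a predicate $B\to\mathrm{Prop}_0$. The image of this family of subsets is the power set of $b$. For subset collection, let $c$ be this power set and let $d=\{y\in b\mid\exists x\in a\ \psi\}$. ∎

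Without full resizing, passing to a higher universe does not help.

**Theorem 8:2.** For every $n$, Theorem 1:1 holds with $U_n$ in place of the first universe. In particular, for no $n$ does homotopy type theory prove that $V_n$ satisfies subset collection, or that the Dedekind reals with cuts in $U_n$ are $U_n$-small.

*Proof:* Define $U$ as in Section 4, but inside $\mathcal U_n$. All the proofs above apply with $\kappa_n$ in place of $\kappa_0$. It remains to supply $n$ universes below $U$.

For $m<n$, let $K_m$ be the classifying space of $\kappa_m$-small spaces, and put $L_m=\Delta K_m$. The image under $\Delta$ of the universal family is classified by a map $L_m\to\mathcal U_m$. Over $Z\in\mathcal C$, this map sends a space $T$ to $\Delta T\times Z$. Now

$$\operatorname{Map}_{/Z}(\Delta T\times Z,\ \Delta T'\times Z)\ \simeq\ \lim_{T}\,(\Delta T')(Z)\ \simeq\ \operatorname{Map}(T,T').$$

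Hence $L_m\to\mathcal U_m$ is a monomorphism, and $L_m$ is a univalent subuniverse.

The contexts of arguments of the type formers, such as $\sum_{A:L_m}(A\to L_m)$, are constant by Lemma 4:3. Over such a context, each type former yields a family with constant $\kappa_m$-small fibres. By the same lemma, this family is the image under $\Delta$ of a family of $\kappa_m$-small spaces. So it is classified by $L_m$, and $L_m$ is closed under the type formers.

Finally, $L_m$ is itself constant and $\kappa_{m+1}$-small. It therefore belongs to, and is included in, the next term of the sequence

$$L_0,\ \dots,\ L_{n-1},\ U,\ \mathcal U_{n+1},\ \mathcal U_{n+2},\ \dots$$

This sequence is the required hierarchy of universes. ∎

**Remark 8:3.** The models of Theorem 8:2 depend on $n$. We have not constructed a single model in which subset collection fails at every level at once.

## References

Aczel, P. (1978). The type theoretic interpretation of constructive set theory. In *Logic Colloquium '77*, North-Holland, 55–66.

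Aczel, P. and Rathjen, M. (2001). *Notes on Constructive Set Theory*. Report 40, Institut Mittag-Leffler.

Atkey, R., Ghani, N. and Johann, P. (2014). A relationally parametric model of dependent type theory. In *Proceedings of POPL 2014*.

Eleftheriadis, I. (2021). The cumulative hierarchy in Homotopy Type Theory. arXiv:2108.06348.

Escardó, M. H. (2019). Introduction to univalent foundations of mathematics with Agda. arXiv:1911.00580.

Gylterud, H. R. (2018). From multisets to sets in homotopy type theory. *Journal of Symbolic Logic* 83. arXiv:1612.05468.

de Jong, T. and Escardó, M. H. (2023). On small types in univalent foundations. *Logical Methods in Computer Science* 19(2).

Joyal, A. and Moerdijk, I. (1995). *Algebraic Set Theory*. Cambridge University Press.

Lubarsky, R. S. (2005). Independence results around constructive ZF. *Annals of Pure and Applied Logic* 132. arXiv:1510.00465.

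Lubarsky, R. S. (2012). Topological forcing semantics with settling. *Annals of Pure and Applied Logic* 163.

Lubarsky, R. S. and Rathjen, M. (2008). On the constructive Dedekind reals. *Logic and Analysis* 1.

Lurie, J. (2009). *Higher Topos Theory*. Princeton University Press.

Shulman, M. (2018). Brouwer's fixed-point theorem in real-cohesive homotopy type theory. *Mathematical Structures in Computer Science* 28.

Shulman, M. (2019). All (∞,1)-toposes have strict univalent universes. arXiv:1904.07004.

Swan, A. W. (2019). Choice, collection and covering in cubical sets. Talk at the HoTTEST seminar, 6 November 2019.

The Univalent Foundations Program (2013). *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study.
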